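\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\title{On the splitting and rigidity of spacetimes\\ with a causal Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the splitting problem of Costa e Silva and Flores for spacetimes with a complete causal vector field, and the rigidity conjecture to which it led them. In the first part, we show that the absence of weakly ancestral pairs gives a topological splitting with no causality assumption. On the other hand, contrary to one of their theorems, strong causality does not suffice for a causal Killing field, even a parallel null one. We then characterize the Brinkmann spacetimes whose universal cover is standard, and show that geodesic completeness alone gives this metric splitting when the transversal curvature is nonpositive. In the second part, we prove that every geodesically complete, feebly distinguishing, Ricci-flat Brinkmann spacetime of dimension at most five is a quotient of a plane wave. This removes transversal completeness from a recent four-dimensional theorem of Cairo. The bound on the dimension is optimal, and so is the level of the causal ladder. Finally, we prove that a causal Killing field on a geodesically complete Ricci-flat four-dimensional spacetime is always parallel. Anderson's rigidity theorem and its null analogue thereby extend to Killing fields whose causal character is allowed to vary.
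\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a spacetime, and let $\rho$ be the flow of a complete causal vector field $X$ on $M$. One may ask three successive questions. Does $M$ split topologically as $\R\times M/\R$? If $X$ is Killing, does the metric take a global standard form? And if $g$ is moreover a geodesically complete vacuum solution, must it be one of a few explicit models?

For a \emph{timelike} Killing field the answers are known. Harris \cite{Harris} obtained the topological splitting from chronology, and Javaloyes and S\'anchez \cite{JS} showed that the standard stationary form exists exactly when $(M,g)$ is distinguishing. Anderson \cite{Anderson} proved that a geodesically complete, chronological, stationary vacuum spacetime of dimension four is flat, and Chen \cite{Chen} removed the chronology assumption.

Costa e Silva and Flores \cite{CF} took up these questions for causal fields. They proved that $\rho$ is proper if $(M,g)$ is strongly causal and there are no weakly ancestral pairs \cite[Thm.~III.12]{CF}, and stated that strong causality suffices by itself when $X$ is conformal Killing \cite[Thm.~III.16]{CF}. For \emph{Brinkmann spacetimes}, where $X$ is null and parallel, they obtained a standard form on the universal cover from strong causality and a condition called transversal completeness \cite[Thm.~V.11]{CF}. They then conjectured that a strongly causal, Ricci-flat Brinkmann spacetime of dimension four which is complete in a suitable sense is a quotient of a plane wave \cite[Conj.~VI.2]{CF}. They expected geodesic and transversal completeness together to be enough, and left open whether geodesic completeness alone would do.

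With Herrera, they settled the case in which $X$ has a conjugate Killing field \cite{CFH}. Their proposed route to the general case was the Ehlers--Kundt conjecture \cite{EK}, which Cairo has since disproved \cite{CairoEK}. However, Cairo also showed that a distinguishing vacuum pp-wave on $\R^4$ is a plane wave, and deduced the conjecture for spacetimes which are both geodesically and transversally complete \cite{Cairo}. That is the closest result to the ones below.

We now describe our results. Concerning the topological splitting, Theorem \ref{proper} shows that strong causality can be deleted from \cite[Thm.~III.12]{CF}. By contrast, \cite[Thm.~III.16]{CF} is false as stated. It fails in anti-de Sitter spacetime and in a flat Brinkmann spacetime (Examples \ref{ads} and \ref{flat}). Its consequences used in \cite{CFH,Cairo} are unharmed, because Theorem \ref{criterion} proves the metric splitting independently, with strong causality replaced by a necessary and sufficient condition. Our main splitting result, Theorem \ref{split}, needs neither causality nor transversal completeness: \emph{a geodesically complete Brinkmann spacetime with nonpositive transversal curvature has a standard universal cover}.

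This leads to the rigidity conjecture in the following form (Theorem \ref{rigid}).
\begin{quote}\itshape
A geodesically complete, feebly distinguishing, Ricci-flat Brinkmann spacetime of dimension $n\le5$ is a quotient of a plane wave.
\end{quote}
The statement fails for every $n\ge6$, and also at the next lower level of the causal ladder. In dimension five the vacuum equations do not reduce the metric to a pp-wave. We handle the remaining off-diagonal terms by averaging an action over a volume-preserving flow on spheres.

Finally, we join the timelike and null theories (Theorem \ref{parallel} and Corollary \ref{final}).
\begin{quote}\itshape
A causal Killing field on a geodesically complete, Ricci-flat spacetime of dimension four is parallel. The universal cover is therefore a pp-wave, and it is a plane wave if the spacetime is feebly distinguishing.
\end{quote}
Here $X$ may a priori be timelike at some points and null at others. A degenerate maximum principle puts the null points at infinite distance from the timelike ones, which makes Chen's curvature estimate applicable.

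Section \ref{prelim} fixes the terminology. Sections \ref{top} and \ref{metric} deal with the topological and the metric splitting, respectively. The rigidity of plane waves is proved in Section \ref{waves}, and general causal Killing fields are treated in Section \ref{killing}.

\section{Generalities on causal flows: preliminaries \& notation}\label{prelim}

Spacetimes are smooth, connected and time-oriented, and we put $m=n-2$. Causal vectors are nonzero by definition, and $X$ is always taken to be future-directed.

A spacetime is \emph{feebly distinguishing} if no two distinct causally related points have both the same chronological past and the same chronological future. It is \emph{non-totally imprisoning} if no future-inextendible causal curve stays in a compact set. These are consecutive levels of the causal ladder \cite{MinguzziLadder}:
\begin{gather*}
\text{strongly causal}\Rightarrow\text{distinguishing}\Rightarrow\text{feebly distinguishing}\\
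\Rightarrow\text{non-totally imprisoning}\Rightarrow\text{causal}.
\end{gather*}

The flow $\rho$ is \emph{proper} if there are no sequences with $|t_k|\to\infty$ for which both $p_k$ and $\rho_{t_k}p_k$ converge. A proper $\R$-action is free, and $M$ is then equivariantly diffeomorphic to $\R\times M/\R$ (see \cite{Palais} and \cite[Sec.~II]{CF}). Following \cite{HL,CF}, a pair $(p,q)$ is \emph{ancestral} if the orbit of $p$ lies in $I^-(q)$, and \emph{weakly ancestral} if it lies in $\overline{I^-(q)}$.

Our curvature convention is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. If $X$ is Killing, then $\nabla^2_{Y,Z}X=R(Y,X)Z$, and $g(X,\sigma')$ is constant along each geodesic $\sigma$. Killing fields on geodesically complete spacetimes are complete \cite[Ch.~9]{ONeill}.

Put $\lambda=-g(X,X)\ge0$. Near any point we can choose a null field $N$ with $g(X,N)=-1$ and an orthonormal frame $e_1,\dots,e_m$ of $\{X,N\}^\perp$. In such an \emph{adapted frame},
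\begin{equation}\label{inverse}
g^{-1}=\sum_a e_a\otimes e_a-X\otimes N-N\otimes X+\lambda\,N\otimes N .
\end{equation}

\begin{definition}[cf.~\cite{CF}]
A \emph{Brinkmann spacetime} is a spacetime of dimension $n\ge3$ with a complete parallel null field $X$. It is \emph{transversally complete} if there is a complete field $Y$ \emph{conjugate} to $X$, that is, with $[X,Y]=0$ and $g(X,Y)=-1$. It is \emph{standard} if $M=\R^2\times Q$, $X=\partial_v$ and
\begin{equation}\label{standard}
g=-2\,du\,dv+2\,du\,(W\,du+A)+\gamma,
\end{equation}
where $W$, $A$ and $\gamma$ are a function, a $1$-form and a Riemannian metric on $Q$, each depending smoothly on $u$. A \emph{pp-wave} is a standard Brinkmann spacetime with $Q=\R^m$, $\gamma=|dx|^2$ and $A=0$. It is a \emph{plane wave} if each $W(u,\cdot)$ is a polynomial of degree at most two.
\end{definition}

Our signs differ from those of \cite{CF} by $X\mapsto-X$. Note that a Lorentzian metric on $\R^2\times Q$ has the form \eqref{standard} as soon as $\partial_v$ is Killing and $g(\partial_v,\cdot)=-du$.

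In a Brinkmann spacetime $R(X,\cdot)=0$, so the curvature induces an algebraic curvature tensor on each Euclidean space $X^\perp/\R X$. We call it the \emph{transversal curvature}, and say that $g$ is \emph{transversally flat} if it vanishes.

\begin{lemma}\label{lowdim}
A Ricci-flat Brinkmann spacetime of dimension $n\le5$ is transversally flat.
\end{lemma}
\begin{proof}
By \eqref{inverse} and $R(X,\cdot)=0$, the Ricci contraction of the transversal curvature is induced by $\Ric|_{X^\perp}=0$. In dimension $m\le3$, an algebraic curvature tensor is determined by its Ricci contraction.
\end{proof}

\section{The Splitting Problem I: Properness and the Causal Ladder}\label{top}

We begin by observing that the last step in the proof of \cite[Thm.~III.12]{CF} yields properness directly, so that the causality assumption there is superfluous.

\begin{theorem}\label{proper}
Let $X$ be a complete causal vector field on an arbitrary spacetime. If there are no weakly ancestral pairs, then $\rho$ is free and proper. If $X$ is conformal Killing, it is enough that there be no ancestral pairs.
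\end{theorem}
\begin{proof}
Suppose that $p_k\to p$, $\rho_{t_k}p_k\to q$ and $|t_k|\to\infty$. Passing to a subsequence and exchanging the two sequences if necessary, assume $t_k\to+\infty$. Fix $r\gg q$. For each $t\in\R$ and all large $k$ we have $\rho_tp_k\le\rho_{t_k}p_k\ll r$. Hence $\rho_tp\in\overline{I^-(r)}$, and $(p,r)$ is weakly ancestral.

If $X$ is conformal Killing, take $p'\ll p$. Then $\rho_tp'\ll\rho_tp\in\overline{I^-(r)}$ for all $t$, so $(p',r)$ is ancestral.
\end{proof}

The hypothesis on ancestral pairs cannot be traded for strong causality, even if $X$ is Killing.

\begin{example}\label{ads}
Consider two-dimensional anti-de Sitter spacetime,
\[
M=\{|v-u|<\pi\},\qquad g=-\frac{du\,dv}{\cos^2\frac{v-u}2},\qquad X=(1+\sin u)\,\partial_u+(1-\sin v)\,\partial_v .
\]
The field $X$ is Killing, because
\[
\mathcal L_Xg=\Big(\cos u-\cos v-(\sin u+\sin v)\tan\tfrac{v-u}2\Big)g=0 .
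\]
Its coefficients are nonnegative and have no common zero in $M$, so it is causal. It is complete, being bounded on $\R^2$ and tangent to the lines $v-u=\pm\pi$.

The reflection $\iota(u,v)=(-v,-u)$ reverses $X$. The orbit of $p_k=(-\frac\pi2+\frac1k,0)$ tends to $(\frac{3\pi}2,\frac\pi2)$, so it meets the fixed line $u+v=0$ at some time $s_k$. Thus
\[
p_k\to(-\tfrac\pi2,0),\qquad \rho_{2s_k}p_k=\iota(p_k)\to(0,\tfrac\pi2).
\]
The two limits lie on different orbits, since the line $u=-\frac\pi2$ is invariant. Hence $M/\R$ is not Hausdorff and $\rho$ is not proper.

As $M$ is conformal to a convex subset of the Minkowski plane, it is causally simple. So global hyperbolicity, which does imply properness \cite[Cor.~III.14]{CF}, is the only level of the causal ladder that suffices. Products with Euclidean spaces give strongly causal examples in all dimensions.
\end{example}

In this example the causal character of $X$ varies. The next one shows that this is not essential.

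\begin{example}\label{flat}
Let $C$ and $C'$ be two copies of the region $\{|u|<1,\ |x|<1\}$ of $(\R^3,-2\,du\,dv+dx^2)$, with primed coordinates on $C'$. For $k\ge1$ put $\varepsilon_k=4^{-k}$ and $a_k=8/\varepsilon_k$. Define an isometry $\psi_k$ of Minkowski space, preserving $\partial_v$, by
\[
u'=u-2\varepsilon_k,\qquad x'=x+a_k(u-\varepsilon_k),\qquad v'=v-2a_k+\tfrac12a_k(x+x').
\]
On $P_k=C\cap\psi_k^{-1}(C')$ we have
\begin{equation}\label{slabs}
|u-\varepsilon_k|=|u'+\varepsilon_k|<\varepsilon_k/4,\qquad a_k<v-v'<3a_k .
\end{equation}
So the $P_k$ are pairwise disjoint, and so are their images. Glue $C$ to $C'$ by all the maps $\psi_k|_{P_k}$. Their graphs are closed in $C\times C'$ and form a locally finite family by \eqref{slabs}. The result $M$ is therefore Hausdorff, and it is a flat Brinkmann spacetime with $X=\partial_v$. The points $p_k=(\varepsilon_k,0,0)$ converge to the origin of $C$, and the points $\rho_{2a_k}p_k$ converge to the origin of $C'$. Thus $\rho$ is not proper.

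To see that $M$ is strongly causal, let $c$ be a future-directed causal curve with both endpoints close to a given point of $C$. Divide it into finitely many arcs lying alternately in $C$ and in $C'$. On each arc, both null coordinates of the corresponding chart are nondecreasing. An arc in $C'$ therefore runs from some $P_k$ to some $P_l$ with $l\ge k$. If $l=k$, then $\psi_k^{-1}$ carries it to a causal curve of Minkowski space with the same endpoints. If $l>k$, then by \eqref{slabs} the coordinate $v$ gains more than $a_l-3a_k>1$ between its endpoints. Since $v$ never decreases between the endpoints of an arc, the second case does not occur.

Replacing the arcs in $C'$ in this way, we get a causal curve of Minkowski space joining the endpoints of $c$. It stays in their causal diamond, which is a small subset of $C$. Each replaced arc thus lies in its $P_k$, so $c$ itself lies in that diamond. The argument at a point of $C'$ is symmetric: an arc in $C$ runs from $P_k$ to $P_l$ with $l\le k$, and $v'$ gains more than $a_k-3a_l>1$ if $l<k$.
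\end{example}

\section{The Splitting Problem II: Completeness and the Standard Form of Brinkmann Spacetimes}\label{metric}

We first determine exactly what must be added to transversal completeness. The invariant Riemannian metric and the use of the flow of $Y$ below come from \cite{CF}.

\begin{theorem}\label{criterion}
A simply connected Brinkmann spacetime is standard if and only if it is transversally complete and some orbit of $X$ is not relatively compact. In particular, the universal cover of a transversally complete, non-totally imprisoning Brinkmann spacetime is standard.
\end{theorem}
\begin{proof}
Necessity is clear, with $Y=\partial_u$. Conversely, let $Y$ be a complete conjugate field. Then $T=Y+\frac12(1+g(Y,Y))X$ is a $\rho$-invariant unit timelike field, so $\rho$ preserves the Riemannian metric $h=g+2T^\flat\otimes T^\flat$. The isometry group of a connected Riemannian manifold is a Lie group acting properly \cite{KN}. A one-parameter subgroup of it is either a proper embedding of $\R$ or has compact closure \cite[Thm.~9.1]{HR}. In the second case all orbits would be relatively compact. Hence $\rho$ is proper.

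Write $g(X,\cdot)=-du$ and $L_0=u^{-1}(0)$. Since $du(Y)=1$, the flow of $Y$ gives a $\rho$-equivariant diffeomorphism $M\cong\R\times L_0$. By properness, $L_0\cong\R\times Q$ with $X=\partial_v$, and \eqref{standard} follows. For the last assertion, note that both hypotheses pass to the universal cover.
\end{proof}

\begin{remark}
Causality would not suffice. On $S^3\times S^3$ with its product metric $g_0$, let $X$ be a unit combination of the two Hopf fields with constant irrational slope, and let $\alpha=g_0(X,\cdot)$. The metric $-2\,du\,\alpha+g_0-\alpha^2$ on $\R\times S^3\times S^3$ is Brinkmann and transversally complete. It is causal, because a closed causal curve would have constant $u$ and so would be a closed orbit. But all orbits are relatively compact.
\end{remark}

We now obtain the standard form from geodesic completeness. The coordinates we use are null Fermi coordinates (cf.~\cite{BFW}), and the point is that they are global. For compact pp-waves, the global form of the universal cover was found by Leistner and Schliebner \cite{LS}.

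\begin{theorem}\label{split}
Let $(M,g)$ be a geodesically complete Brinkmann spacetime with nonpositive transversal sectional curvature. Then its universal cover is standard, with $Q=\R^m$ and $\gamma$ complete for each $u$. If $g$ is transversally flat, one can take $\gamma=|dx|^2$.
\end{theorem}
\begin{proof}
We may assume that $M$ is simply connected and write $g(X,\cdot)=-du$. Since $\nabla du=0$, the function $u$ is affine along geodesics and its level sets $L_c$ are totally geodesic.

\emph{Step 1: each $L_c$ is nonempty, connected and simply connected.} The set $B=\{w\in TM: du(w)=1\}$ is an affine bundle over $M$. Let $B_c$ be its restriction to $L_c$. The geodesic flow $G_s$ is complete, preserves $B$, and adds $s$ to the value of $u$ at the base point. Hence $(s,w)\mapsto G_sw$ is a diffeomorphism $\R\times B_c\to B$. Affine bundles are homotopy equivalent to their bases, so $L_c\simeq B_c\simeq B\simeq M$.

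\emph{Step 2: the coordinates.} Take a geodesic $\sigma$ with $u(\sigma(s))=s$, and parallel orthonormal fields $E_1,\dots,E_m\in X^\perp$ along it. Define
\[
\Psi:\R^2\times\R^m\to M,\qquad \Psi(c,v,x)=\Psi_c(v,x)=\rho_v\big(\exp_{\sigma(c)}(x^iE_i)\big).
\]
Then $\Psi_c$ takes values in $L_c$, and $d\Psi(\partial_v)=X$.

For $y\in\R^m$ we have $d\Psi_{(c,0,x)}(y)=J(1)$, where $J$ is the Jacobi field along $s\mapsto\exp_{\sigma(c)}(sx^iE_i)$ with $J(0)=0$ and $J'(0)=y^iE_i$. This field lies in $X^\perp$. Its class in the Euclidean bundle $X^\perp/\R X$ solves the Jacobi equation of the transversal curvature. As that curvature is nonpositive, $|J|$ is convex, and so $|J(1)|\ge|y|$. Equality holds in the transversally flat case.

It follows that $\Psi_c^*g$ is the pull-back to $\R\times\R^m$ of a Riemannian metric $\gamma_c\ge|dx|^2$ on $\R^m$, with equality in the flat case. In particular $\gamma_c$ is complete. Since $X\neq0$, the map $\Psi_c$ is a local diffeomorphism into $L_c$.

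\emph{Step 3: $\Psi_c$ is a diffeomorphism.} Pull back the connection of $L_c$ by $\Psi_c$. The result is torsion-free, invariant under translations in $v$, and makes $\partial_v$ and $\gamma_c$ parallel. So its Christoffel symbols are independent of $v$, those with a lower index $v$ vanish, and the $\Gamma^k_{ij}$ are those of $\gamma_c$. A geodesic therefore consists of a $\gamma_c$-geodesic $x(s)$ and a solution of
\[
\ddot v=-\Gamma^v_{ij}(x)\,\dot x^i\dot x^j,
\]
and is defined on all of $\R$. A connection-preserving local diffeomorphism from a geodesically complete manifold to a connected one is a covering \cite{Hicks}. By Step 1, $\Psi_c$ is a diffeomorphism onto $L_c$.

Thus $\Psi$ is bijective, and it is a local diffeomorphism because $u\circ\Psi(c,v,x)=c$. In these coordinates $\partial_v=X$ and $g(\partial_v,\cdot)=-du$, which gives \eqref{standard}.
\end{proof}

\section{Rigidity of gravitational plane waves}\label{waves}

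By Theorem \ref{split}, it remains to study the metrics
\begin{equation}\label{gyraton}
g=-2\,du\,dv+2\,du\,(W\,du+A_i\,dx^i)+|dx|^2\qquad\text{on }\R^2\times\R^m .
\end{equation}
In this section $\nabla$, $\dv$ and $\Delta$ are the Euclidean operators in $x$. Put $F_{ij}=\partial_iA_j-\partial_jA_i$. The Christoffel symbols with an upper index $u$ or a lower index $v$ vanish, and
\[
\Gamma^i_{jk}=0,\qquad\Gamma^i_{uj}=-\tfrac12F_{ij},\qquad\Gamma^i_{uu}=\partial_uA_i-\partial_iW .
\]
Since $\det g=-1$, we have $\Ric_{\alpha\beta}=\partial_i\Gamma^i_{\alpha\beta}-\Gamma^i_{\alpha j}\Gamma^j_{\beta i}$. The vacuum equations thus take the form known from the theory of gyratons \cite{FIZ}:
\begin{equation}\label{vacuum}
\partial_iF_{ij}=0,\qquad \Delta W=\partial_u\dv A+\tfrac14|F|^2,\qquad\text{where } |F|^2=\sum_{i,j}F_{ij}^2 .
\end{equation}

The causality of \eqref{gyraton} is governed by a mechanical action, a correspondence studied in depth by Minguzzi \cite{MinguzziKAM}. We need only the following consequence. The \emph{action} of a path $x:[a,b]\to\R^m$ is $\int_a^b\ell\,du$, where $\ell=\frac12|\dot x|^2+A\cdot\dot x+W$.

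\begin{lemma}\label{action}
Let $I$ be an open interval containing $u_0$. Suppose that for all $a<b$ in $I$, the action of the loops $x:[a,b]\to\R^m$ based at $0$ is unbounded below. Then
\begin{equation}\label{collapse}
I^+(p)=\{u>u_0\}\quad\text{and}\quad I^-(p)=\{u<u_0\}\qquad\text{whenever }u(p)=u_0 .
\end{equation}
\end{lemma}
\begin{proof}
The function $u$ increases strictly along future-directed timelike curves, and $u\mapsto(u,v(u),x(u))$ is such a curve exactly when $\dot v>\ell$. So if $u(q)>u_0$, then $p\ll q$ provided that some path from $x(p)$ to $x(q)$, defined on $[u_0,u(q)]$, has action less than $v(q)-v(p)$. Choose $u_0<a<b<u(q)$ with $b\in I$. Fix paths from $x(p)$ to $0$ on $[u_0,a]$ and from $0$ to $x(q)$ on $[b,u(q)]$, and insert a loop of sufficiently negative action. The past is treated in the same way.
\end{proof}

The next theorem is due to Cairo \cite{Cairo} for four-dimensional pp-waves. Case 2 of its proof is a version of her argument with dilated loops, valid in any dimension. The new part is Case 1.

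\begin{theorem}\label{dichotomy}
A Ricci-flat metric \eqref{gyraton}, of any dimension, is either isometric to a plane wave or satisfies \eqref{collapse} for some $u_0$.
\end{theorem}
\begin{proof}
Once an origin of $\R^m$ is chosen, we can replace $v$ by $v-\int_0^1x^iA_i(u,sx)\,ds$. This preserves the form \eqref{gyraton} and the tensor $F$, and puts $A$ in the radial gauge
\begin{equation}\label{radial}
A_j(u,x)=\int_0^1 s\,x^iF_{ij}(u,sx)\,ds .
\end{equation}
The skew-symmetry of $F$ and \eqref{vacuum} then give
\[
x\cdot A=0,\qquad\dv A=0,\qquad\Delta A_j=\partial_iF_{ij}+\partial_j\dv A=0,\qquad\Delta W=\tfrac14|F|^2 .
\]
Put $P=\frac12|A|^2-W$ and $S_{ij}=\frac12(\partial_iA_j+\partial_jA_i)$. Then
\begin{equation}\label{square}
g=-2\,du\,dv+|dx+A\,du|^2-2P\,du^2,\qquad \ell=\tfrac12|\dot x+A|^2-P .
\end{equation}
Since $|\nabla A|^2=|S|^2+\frac14|F|^2$ and the $S_{ij}$ are harmonic,
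\begin{equation}\label{poly}
\Delta P=|S|^2,\qquad\Delta^2P=2|\nabla S|^2,\qquad\Delta^3P=4|\nabla^2S|^2 .
\end{equation}

\emph{Case 1: $\nabla F\ne0$ at some point $(u_0,x_0)$.} Then $m\ge2$. We take $x_0$ as the origin before fixing the gauge. Since $\partial_kF_{ij}=2(\partial_iS_{jk}-\partial_jS_{ik})$, the function $\Delta^2P(u,0)$ has a positive lower bound on an open interval $I\ni u_0$.

Write $\bar h(r)$ for the mean of a function $h$ over the sphere $|x|=r$, so that $(r^{m-1}\bar h')'=r^{m-1}\overline{\Delta h}$. Apply this in turn to $\Delta^2P$, $\Delta P$ and $P$. The right-hand sides in \eqref{poly} are nonnegative, so
\begin{equation}\label{mean}
\bar P(u,r)\ge P(u,0)+\frac{\Delta^2P(u,0)}{8m(m+2)}\,r^4\ge P(u,0)+c\,r^4\qquad(u\in I,\ r\ge0)
\end{equation}
for some constant $c>0$.

Given $a<b$ in $I$, fix a smooth function $\chi$ on $[a,b]$ which vanishes at the endpoints and is positive between them. Put $r(u)=\kappa\chi(u)$ with $\kappa>0$. On the unit sphere consider the time-dependent vector field
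\[
V_u(\xi)=-\frac{A(u,r(u)\xi)}{r(u)} .
\]
By \eqref{radial} it extends smoothly to $u=a$ and $u=b$. It is tangent to the sphere because $x\cdot A=0$. It is divergence-free on the sphere because $\dv A=0$ and the radial component of $A$ vanishes identically. Its flow $\Theta_u$, with $\Theta_a=\mathrm{id}$, therefore preserves the uniform probability measure.

For each unit vector $\xi$, the path $x(u)=r(u)\Theta_u(\xi)$ is a loop based at $0$, and $\dot x+A=\dot r\,\Theta_u(\xi)$. By \eqref{square} and \eqref{mean}, the average over $\xi$ of the actions of these loops is
\[
\int_a^b\Big(\tfrac12\dot r^2-\bar P(u,r(u))\Big)du\le\frac{\kappa^2}2\int_a^b\dot\chi^2\,du-\int_a^bP(u,0)\,du-c\,\kappa^4\int_a^b\chi^4\,du .
\]
This tends to $-\infty$ as $\kappa\to\infty$, and Lemma \ref{action} gives \eqref{collapse}.

\emph{Case 2: $F$ depends only on $u$.} Now $A=K(u)x$ with $K$ skew-symmetric, so $S=0$ and $P$ is harmonic in $x$. Let $O(u)\in SO(m)$ solve $\dot O=-KO$, and substitute $x=O(u)z$. Then $dx+A\,du=O\,dz$, so by \eqref{square} the metric is a pp-wave. We may thus assume $A=0$.

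If this pp-wave is not a plane wave, then after a translation in $x$ some third derivative $\partial_x^\alpha P(u,0)$ has no zero on an open interval $I$. For $a<b$ in $I$ and $\chi$ as above, the function
\[
\Phi(y)=\int_a^bP(u,\chi(u)y)\,du
\]
is harmonic on $\R^m$, and $\partial^\alpha\Phi(0)=\int_a^b\chi^3\,\partial_x^\alpha P(u,0)\,du\ne0$. By the one-sided Liouville theorem, a harmonic function bounded above by a multiple of $1+|y|^2$ is a polynomial of degree at most two. So $\Phi$ has no such bound. The loop $x(u)=\chi(u)y$ has action $\frac12|y|^2\int_a^b\dot\chi^2\,du-\Phi(y)$, which is therefore unbounded below. Lemma \ref{action} applies again.
\end{proof}

\begin{theorem}\label{rigid}
Let $(M^n,g)$ be a geodesically complete, feebly distinguishing, Ricci-flat Brinkmann spacetime. Suppose that $n\le5$, or more generally that $g$ is transversally flat. Then the universal cover of $(M,g)$ is isometric to a plane wave.
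\end{theorem}
\begin{proof}
By Lemma \ref{lowdim} and Theorem \ref{split}, the universal cover has the form \eqref{gyraton}. If it is not a plane wave, Theorem \ref{dichotomy} provides a point $p$ with $I^\pm(\rho_tp)=I^\pm(p)$ for all $t$. The covering map $\pi$ satisfies $I^\pm(\pi(q))=\pi(I^\pm(q))$ for every $q$. For small $t>0$, the points $\pi(p)$ and $\pi(\rho_tp)$ are thus distinct and causally related, with the same past and the same future. This contradicts the hypothesis.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{rigid} is optimal in two respects.

(i) For $n\ge6$, take the product of $(n-4)$-dimensional Minkowski spacetime with a Ricci-flat K3 surface. This is a geodesically complete, globally hyperbolic, Ricci-flat Brinkmann spacetime. It is simply connected and not contractible, so no plane wave covers it.

(ii) ``Feebly distinguishing'' cannot be lowered to ``non-totally imprisoning''. Every pp-wave has the latter property, since on any compact set $v+Cu$ has timelike gradient for large $C$. By \cite{CairoEK}, there are geodesically complete Ricci-flat pp-waves on $\R^4$ which are not plane waves.
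\end{remark}

\section{Rigidity for causal Killing fields in dimension four}\label{killing}

In this section $X$ is a causal Killing field on a Ricci-flat spacetime, and $Z=\{\lambda=0\}$ is the set where it is null. On $M\setminus Z$ we have the Riemannian metric
\[
\hat g=g+\frac2\lambda\,X^\flat\otimes X^\flat,
\]
for which $X$ is also Killing. The metrics $g$ and $\hat g$ have the same geodesics orthogonal to $X$, since in both cases these are the horizontal lifts of the geodesics of the local orbit spaces. We shall use the following local form of Anderson's theorem, which requires neither completeness nor causality.

\begin{theorem}[Chen {\cite[Thm.~1.3]{Chen}}]\label{chen}
Consider a Ricci-flat spacetime of dimension four with a timelike Killing field. If the $\hat g$-ball of radius $a$ about a point $p$ has compact closure, then the curvature tensor of $g$ satisfies $|R|_{\hat g}(p)\le Ca^{-2}$, where $C$ is a universal constant.
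\end{theorem}

To apply it on $M\setminus Z$, we must show that $Z$ is infinitely far away. This rests on the barrier method of Hopf, as adapted to degenerate operators by Bony \cite{Bony}.

\begin{lemma}\label{bony}
A regular curve orthogonal to $X$ is either contained in $Z$ or disjoint from $Z$.
\end{lemma}
\begin{proof}
Work in a small chart with an adapted frame. Let $\mathcal O$ stand for any function bounded in absolute value by a constant times $\lambda+|d\lambda|$, where the norm is the Euclidean one of the chart. The Killing equation gives
\begin{gather*}
X\lambda=0,\qquad g(\nabla_YX,X)=-\tfrac12d\lambda(Y),\qquad\nabla_XX=\tfrac12\nabla\lambda,\\
\Box\lambda=-2g^{\alpha\beta}g(\nabla_\alpha X,\nabla_\beta X)+2\Ric(X,X).
\end{gather*}
In particular $\nabla^2\lambda(N,X)=-d\lambda(\nabla_NX)=\mathcal O$. Expanding the contractions by \eqref{inverse}, we get
\[
\Box\lambda=\sum_ae_a(e_a\lambda)+\mathcal O,\qquad
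g^{\alpha\beta}g(\nabla_\alpha X,\nabla_\beta X)=\sum_{a,b}g(\nabla_{e_a}X,e_b)^2+\mathcal O .
\]
With $\mathcal D=\sum_ae_a^2$ and $\Ric=0$, it follows that
\begin{equation}\label{bochner}
\mathcal D\lambda+2\sum_{a,b}g(\nabla_{e_a}X,e_b)^2=\mathcal O .
\end{equation}
Hence $\mathcal D\lambda\le C(\lambda+|d\lambda|)$ for some constant $C$.

Let $B$ be an open Euclidean ball disjoint from $Z$, with centre $y$ and radius $r$, and let $z\in\partial B\cap Z$. We claim that $X_z^\perp=\operatorname{span}\{X,e_1,\dots,e_m\}$ is tangent to $\partial B$. This is true of $X_z$, since the orbit of $z$ stays in $Z$.

Suppose that some $e_a$ is transverse to $\partial B$ at $z$. Passing to a smaller tangent ball, we may assume $\overline B\cap Z=\{z\}$. Put $b=e^{-k|x-y|^2}-e^{-kr^2}$. On $B$, as $k\to\infty$,
\[
\mathcal Db=e^{-k|x-y|^2}\Big(4k^2\sum_a\big(e_a\cdot(x-y)\big)^2+O(k)\Big),\qquad b+|db|=e^{-k|x-y|^2}\,O(k).
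\]
So for a small ball $B'$ about $z$ and a large $k$, we have $\mathcal Db>C(b+|db|)$ on $U=B\cap B'$.

Since $b=0$ on $\partial B$ and $\lambda>0$ on $\overline B\cap\partial B'$, there is $\varepsilon>0$ with $\lambda\ge\varepsilon b$ on $\partial U$. At a negative interior minimum of $\lambda-\varepsilon b$ we would have $d\lambda=\varepsilon\,db$ and
\[
\varepsilon\,\mathcal Db\le\mathcal D\lambda\le C(\lambda+|d\lambda|)\le\varepsilon\,C(b+|db|),
\]
which is impossible. Thus $\lambda\ge\varepsilon b$ on $U$, and this forces $d\lambda_z\neq0$. But $z$ is a minimum point of $\lambda$. The claim is proved.

By \cite[Thm.~2.1]{Bony}, a closed set $Z$ is invariant under the local flow of any Lipschitz vector field which is tangent to $\partial B$ at $z$ for all such pairs $(B,z)$. So $Z$ is invariant under every smooth local section of the bundle $X^\perp$. A regular curve orthogonal to $X$ is locally an integral curve of such a section. The set of parameters at which it lies in $Z$ is therefore open and closed.
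\end{proof}

For $Z=\emptyset$, the next lemma is in \cite[Sec.~3]{Chen}.

\begin{lemma}\label{complete}
If $(M,g)$ is geodesically complete, then $\hat g$ is complete on each component $M_0$ of $M\setminus Z$.
\end{lemma}
\begin{proof}
Suppose not, and let $\delta(p)<\infty$ be the supremum of the radii of the compact closed $\hat g$-balls about $p\in M_0$. The function $\delta$ is $1$-Lipschitz. It is also $\rho$-invariant, because $X$ is complete and $\rho$ acts on $(M_0,\hat g)$ by isometries.

Fix $p$. Some unit speed $\hat g$-geodesic $\sigma:[0,\delta(p))\to M_0$ starting at $p$ is inextendible. Otherwise $\exp_p$ would be defined on a ball of radius larger than $\delta(p)$, and the Hopf--Rinow argument would give compact balls of radius larger than $\delta(p)$. Clearly $\delta(\sigma(s))\le\delta(p)-s$, so
\[
d_{\hat g}\big(p,\rho_t\sigma(s)\big)\ge\delta(p)-\delta(\rho_t\sigma(s))\ge s\qquad\text{for all }t .
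\]
Thus $\sigma|_{[0,s]}$ is a shortest path from $p$ to the orbit of $\sigma(s)$, and by the first variation formula $\sigma'(s)\perp X$. Hence $\sigma$ is a $g$-geodesic orthogonal to $X$. It extends to all of $\R$ in $M$, and the extension stays in $M_0$ by Lemma \ref{bony}. This is a contradiction.
\end{proof}

\begin{theorem}\label{parallel}
A causal Killing field on a geodesically complete, Ricci-flat spacetime of dimension four is parallel. If it is timelike at some point, the spacetime is flat.
\end{theorem}
\begin{proof}
\emph{Case 1: $X$ is timelike somewhere.} Let $M_0$ be a component of $M\setminus Z$. By Lemma \ref{complete} we can let $a\to\infty$ in Theorem \ref{chen}, so $M_0$ is flat.

Let $p\in M_0$ and $y\in X_p^\perp$. The complete geodesic $\exp_p(sy)$ stays in $M_0$ by Lemma \ref{bony}. Along it, the Jacobi field $X$ is the parallel translate of $X_p+s\nabla_yX$. The future timelike cone contains no straight line, so $\nabla_yX=0$. Since $\nabla X$ is skew-adjoint and vanishes on a hyperplane, it vanishes at $p$. Thus $\lambda$ is a positive constant on $M_0$. It follows that $M_0$ is closed, and so $M_0=M$.

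\emph{Case 2: $X$ is null everywhere.} The local form of such metrics is classical \cite[Sec.~24.4]{Exact}, but a direct argument is short. Take an adapted frame and put $w=\nabla_NX$. We have $\nabla_XX=0$, and $g(\nabla_{e_a}X,e_b)=0$ by \eqref{bochner}. Skew-adjointness then gives
\[
w\in\operatorname{span}\{e_1,e_2\},\qquad\nabla_{e_a}X=g(w,e_a)X .
\]
So it suffices to prove that $w=0$.

Differentiating $g(X,X)=0$ twice yields $g(R(N,X)N,X)=-|w|^2$. With $K_a=g(R(e_a,X)N,e_a)$, formula \eqref{inverse} gives
\begin{align*}
0&=\Ric(e_a,e_a)=g(R(e_1,e_2)e_2,e_1)-2K_a\qquad(a=1,2),\\
0&=\Ric(X,N)=K_1+K_2+|w|^2 .
\end{align*}
Hence $K_1=K_2=-\frac12|w|^2$.

Through any point, take a unit spacelike geodesic $\sigma:\R\to M$ orthogonal to $X$, and at each of its points an adapted frame with $e_1=\sigma'$. Since $\nabla_{\sigma'}X$ is proportional to $X$, we can write $X=fX_0$ along $\sigma$, with $X_0$ parallel and $f>0$. Pairing the Jacobi equation $X''=R(\sigma',X)\sigma'$ with $N$, we find
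\[
f''=K_1f=-\tfrac12|w|^2f .
\]
A positive concave function on $\R$ is constant, so $w=0$.
\end{proof}

\begin{corollary}\label{final}
Let $(M,g)$ be a geodesically complete, Ricci-flat spacetime of dimension four with a causal Killing field. Then its universal cover is a pp-wave. If $(M,g)$ is feebly distinguishing, the cover is a plane wave.
\end{corollary}
\begin{proof}
By Theorem \ref{parallel}, either $M$ is flat, and hence covered by Minkowski spacetime, or it is a Brinkmann spacetime. In the second case the cover has the form \eqref{gyraton} with $m=2$, by Lemma \ref{lowdim} and Theorem \ref{split}. The first equation in \eqref{vacuum} says that $F_{12}$ depends only on $u$. The cover is thus a pp-wave, as in Case 2 of the proof of Theorem \ref{dichotomy}. The last assertion is Theorem \ref{rigid}.
\end{proof}

\begin{remark}
Corollary \ref{final} fails for every $n\ge5$, as the products with a K3 surface in Remark \ref{sharp} show (for $n=5$ the first factor is a timelike line). The obvious Killing fields in these examples are still parallel, and we do not know whether the first assertion of Theorem \ref{parallel} holds in higher dimensions. Nor do we know whether the curvature assumption in Theorem \ref{split} can be replaced by a causality condition, if $Q$ is allowed to be arbitrary.
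\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Anderson} M.T. Anderson, \emph{On stationary vacuum solutions to the Einstein equations}, Ann. Henri Poincar\'e \textbf{1} (2000) 977--994.

\bibitem{BFW} M. Blau, D. Frank and S. Weiss, \emph{Fermi coordinates and Penrose limits}, Class. Quantum Grav. \textbf{23} (2006) 3993--4010.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969) 277--304.

\bibitem{CairoEK} H. Cairo, \emph{On the completeness of gravitational pp-wave spacetimes: A counterexample to the Ehlers--Kundt conjecture}, arXiv:2609.30419 (2026).

\bibitem{Cairo} H. Cairo, \emph{On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem}, arXiv:2610.03749 (2026).

\bibitem{Chen} B.-L. Chen, \emph{On stationary solutions to the vacuum Einstein field equations}, Asian J. Math. \textbf{23} (2019); arXiv:1606.00543.

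\bibitem{CF} I.P. Costa e Silva and J.L. Flores, \emph{On the splitting problem for Lorentzian manifolds with an $\R$-action with causal orbits}, arXiv:1605.02345 (2016). Statement numbers refer to this preprint.

\bibitem{CFH} I.P. Costa e Silva, J.L. Flores and J. Herrera, \emph{Rigidity of geodesic completeness in the Brinkmann class of gravitational wave spacetimes}, arXiv:1605.03619 (2016).

\bibitem{EK} J. Ehlers and W. Kundt, \emph{Exact solutions of the gravitational field equations}, in \emph{Gravitation: an Introduction to Current Research}, L. Witten (ed.), Wiley, New York (1962) 49--101.

\bibitem{FIZ} V.P. Frolov, W. Israel and A. Zelnikov, \emph{Gravitational field of relativistic gyratons}, Phys. Rev. D \textbf{72} (2005) 084031.

\bibitem{Harris} S.G. Harris, \emph{Conformally stationary spacetimes}, Class. Quantum Grav. \textbf{9} (1992) 1823--1827.

\bibitem{HL} S.G. Harris and R.J. Low, \emph{Causal monotonicity, omniscient foliations and the shape of space}, Class. Quantum Grav. \textbf{18} (2001) 27--43.

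\bibitem{HR} E. Hewitt and K.A. Ross, \emph{Abstract Harmonic Analysis}, Vol. I, Springer, Berlin (1963).

\bibitem{Hicks} N. Hicks, \emph{A theorem on affine connexions}, Illinois J. Math. \textbf{3} (1959) 242--254.

\bibitem{JS} M.A. Javaloyes and M. S\'anchez, \emph{A note on the existence of standard splittings for conformally stationary spacetimes}, Class. Quantum Grav. \textbf{25} (2008) 168001.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Wiley, New York (1963).

\bibitem{LS} T. Leistner and D. Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. \textbf{364} (2016) 1469--1503.

\bibitem{MinguzziLadder} E. Minguzzi, \emph{Non-imprisonment conditions on spacetime}, J. Math. Phys. \textbf{49} (2008) 062503.

\bibitem{MinguzziKAM} E. Minguzzi, \emph{Causality of spacetimes admitting a parallel null vector and weak KAM theory}, arXiv:1211.2685 (2012).

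\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, New York (1983).

\bibitem{Palais} R. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. Math. \textbf{73} (1961) 295--323.

\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press, Cambridge (2003).
\end{thebibliography}

\end{document}
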